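\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,shuffle}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\QLi}{QLi}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\CoLie}{CoLie}
\DeclareMathOperator{\GL}{GL}
\newcommand{\GR}{\mathrm{Gr}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nul}{\mathbf{0}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

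\title{The depth of Grassmannian polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a closed formula of depth $\lfloor m/2\rfloor$ for the Grassmannian
polylogarithm of arbitrary weight $m$, and we prove that polylogarithms in fewer
than $\lfloor m/2\rfloor$ variables cannot express it. We then show that in every
even weight $2k\ge4$ this bound can be beaten by subtracting a coboundary: the
corrected function is a sum of polylogarithms in $k-1$ variables. In weight~$4$
this is the existence of the $4$-ratio. In weight~$6$ it gives a cocycle of
depth~$2$ for the Borel class.
\end{abstract}
\maketitle

\section{Introduction}
The multiple polylogarithm
\[\Li_{n_1,\dots,n_d}(a_1,\dots,a_d)=\sum_{0<i_1<\dots<i_d}
\frac{a_1^{i_1}\cdots a_d^{i_d}}{i_1^{n_1}\cdots i_d^{n_d}}\]
has weight $n_1+\dots+n_d$ and depth $d$. Zagier~\cite{Za} conjectured that depth
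one is enough to express the value at $s=m$ of any Dedekind zeta function. By
Borel's theorem~\cite{Bo}, this value is governed by a class in
$H^{2m-1}_{\mathrm{cts}}(\GL_m(\CC),\RR)$, and Goncharov~\cite{Go1} proposed to
represent the Borel class by a cocycle of depth one. Such cocycles were found by
Bloch~\cite{Bl} for $m=2$, by Goncharov~\cite{Go1} for $m=3$, and by Goncharov
and Rudenko~\cite{GR} for $m=4$.

A cocycle that exists in all weights is Goncharov's Grassmannian polylogarithm
$\GR_m$, a function of $2m$ vectors in $\CC^m$, see~\cite{Go3}. Kupers, Rudenko
and Sierra~\cite[\S1.2]{KRS} recently proved that it represents a non-zero
multiple of the Borel class. One therefore wants to know the depth of $\GR_m$,
and how far it can be lowered by subtracting a coboundary.

Charlton, Gangl and Radchenko~\cite{CGR} wrote $\GR_m$ as the alternation of a
single iterated integral. For $m=4$ and $m=5$ they found formulas of depth~$2$,
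and they suggested that these should extend to a relation with cluster
polylogarithms in higher weight. For $m=4$ they also wrote $\GR_4$ minus a
coboundary explicitly in terms of $\Li_4$; this is their $4$-ratio. Afterwards
Rudenko~\cite{Ru} introduced the quadrangular polylogarithms $\QLi$ and proved
that every multiple polylogarithm of weight $m$ has depth at most
$\lfloor m/2\rfloor$ modulo products. His bound applies to $\GR_m$, and also to
the cocycle of~\cite{KRS}, which is given by the cluster Grassmannian
polylogarithm of Matveiakin and Rudenko~\cite{MR}. As far as we know, for $m\ge5$
no polylogarithmic cocycle for the Borel class has been shown to need fewer than
$\lfloor m/2\rfloor$ variables. Here we show that $\GR_m$ needs exactly this
number, and we go below it in all even weights.

\smallskip
\noindent\textbf{Notation.}
We write $\Delta(i_1,\dots,i_m)=\det(v_{i_1},\dots,v_{i_m})$ and, as in~\cite{CGR},
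\[\rho_i=\frac{\Delta(i,\dots,i+m-2,2m-1)}{\Delta(i,\dots,i+m-2,2m)}\,,
\qquad 1\le i\le m\,.\]
The signed sum over all permutations of $v_1,\dots,v_{2m}$ is denoted by
$\Alt_{2m}$. A \emph{coboundary} is an expression
$\Alt_{2m}f(v_1,\dots,v_{2m-1})$. A \emph{projected cross-ratio} is the
cross-ratio of four of the vectors in the quotient by the span of $m-2$ others.
All identities are modulo products.

\smallskip
\noindent\textbf{Main results.}
\begin{enumerate}
\item[1)] For every $m\ge3$ we prove the following formula of depth
$\lfloor m/2\rfloor$ (Theorem~\ref{thm:formula}):
\[\frac{2m-1}{m!\,(m-1)!}\,\GR_m=
\begin{cases}
-\Alt_{2m}\QLi_m(0,\rho_1,\dots,\rho_m,\infty), & m\text{ even},\\[2pt]
2\Alt_{2m}\big[\QLi_m(\rho_1,\dots,\rho_m,\infty)
-\QLi_m(0,\rho_2,\dots,\rho_m,\infty)\big], & m\text{ odd}.
\end{cases}\]
\item[2)] This is optimal: $\GR_m$ is not a sum of polylogarithms in fewer than
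$\lfloor m/2\rfloor$ variables, of any depth and with any algebraic arguments
(Theorem~\ref{thm:sharp}).
\item[3)] For every $k\ge2$ we construct a coboundary whose difference with
$\GR_{2k}$ is a sum of polylogarithms in $k-1$ variables
(Theorem~\ref{thm:cob}). In weight $6$ the difference has depth at most~$2$
(Corollary~\ref{cor:borel}).
\end{enumerate}

Goncharov's programme predicts depth one modulo coboundaries in every weight, and
we fall short of this. For $k\ge4$ the sum in 3) may contain the functions
$\Li_{k;1,\dots,1}(a_1,\dots,a_k)$ with one argument equal to $1$. These have
$k-1$ variables, but we do not prove that they have depth $k-1$. In odd weight we
prove nothing modulo coboundaries; in particular we do not settle the weight~$5$
conjecture of~\cite{CGR}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Correlators and symbols}
For a field $F$ of characteristic $0$, let $\LL_n(F)$ be the $\QQ$-vector space of
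multiple polylogarithms of weight $n$ modulo products, as defined
in~\cite[\S2]{MR}. It is spanned by the correlators $\Cor(x_0,\dots,x_n)$,
$x_i\in F$. They are cyclically symmetric, and
\begin{gather}
\Cor(x_n,\dots,x_0)=(-1)^{n+1}\Cor(x_0,\dots,x_n)\,,\label{eq:reflect}\\
I(x_0;x_1,\dots,x_n;x_{n+1})=\Cor(x_1,\dots,x_{n+1})-\Cor(x_0,\dots,x_n)\,,
\label{eq:IvsCor}
\end{gather}
where $I$ is the iterated integral. The basic function of weight $2k$ and depth $k$ is
\[\Li_{k;1,\dots,1}(a_1,\dots,a_k)=
(-1)^kI(0;\{0\}^k,1,a_1,\dots,a_1\cdots a_{k-1};a_1\cdots a_k)\,.\]
A discrete valuation gives a specialization map on $\LL_n$, which does not
increase depth. It reduces the arguments of a multiple polylogarithm if all of
them are units, and it lowers the depth otherwise \cite[\S2.2]{MR}.

We denote the symbol by $\Sl$. The mod-products symbol
$\Sl^{\shuffle}=D_n\circ\Sl$ is a linear map
$\LL_n(F)\to(F^\times_\QQ)^{\otimes n}$, where $D_1=\mathrm{id}$ and
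\[D_n(a_1\otimes\dots\otimes a_n)=D_{n-1}(a_1\otimes\dots\otimes a_{n-1})\otimes a_n
-D_{n-1}(a_2\otimes\dots\otimes a_n)\otimes a_1\,.\]

\subsection{Quadrangular polylogarithms}\label{sec:qli}
Regard points as non-commuting letters $(x)$, put
$(x)^*=1+(x)+(x)(x)+\cdots$, and let $\Cor_n$ be the linear map that sends a word
of length $n+1$ to its correlator and all other words to $0$. The definition
in~\cite[\S3.2]{MR} reads
\begin{equation}\label{eq:qli}
\QLi_n(x_0,\dots,x_{2r+1})=\Cor_n\prod_{i=0}^{r}
\big((x_{2i})-(x_{2i+1})\big)(x_{2i+1})^*\,,\qquad n\ge r\ge1\,.
\end{equation}
For $x_{2r+1}=\infty$ the words containing this letter are omitted, because their
specializations cancel in pairs on account of the factor $(x_0)-(x_1)$.
We use the cross-ratio
\[\mathrm{r}(a,b,c,d)=\frac{(a-b)(c-d)}{(b-c)(d-a)}\,.\]
A \emph{quadrangulation} of the polygon $(x_0,\dots,x_{2r+1})$ is a dissection
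into $r$ quadrangles, which we call cells. A cell with vertices $i_0<i_1<i_2<i_3$
is called even or odd according to the parity of $i_0$. Its \emph{letter} is
$\mathrm{r}(x_{i_0},\dots,x_{i_3})$ if it is even, and the inverse if it is odd.
In both cases this is the cross-ratio read cyclically from an even vertex.
We need three published results.
\begin{enumerate}
\item[(Q1)] \cite[Theorem~1.2]{Ru}. The element $\QLi_n(x_0,\dots,x_{2r+1})$ is an
explicit sum of multiple polylogarithms of depth $\le r$ in products of
cross-ratios. In particular it is projectively invariant. For $r=k$ and $n=2k$,
modulo depth $<k$ and up to a sign depending only on $k$, it equals
\[\sum_{\text{quadrangulations}}(-1)^{\#\text{odd cells}}
\sum\Li_{k;1,\dots,1}(a_1,\dots,a_k)\,.\]
The inner sum is over the orderings $a_1,\dots,a_k$ of the letters in which each
cell comes after the cells that separate it from the side $x_0x_{2k+1}$.
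\item[(Q2)] \cite[Proposition~3.6]{MR}, see also \cite[\S3]{Ch}. The sum
$\sum_{i=0}^{2k+2}(-1)^i\QLi_{2k}(x_0,\dots,\widehat{x_i},\dots,x_{2k+2})$ has
depth $<k$.
\item[(Q3)] \cite[\S3]{Ru}. Modulo depth $<k$, the function
$\Li_{k;1,\dots,1}$ vanishes on the shuffle product of any two non-empty words of
arguments.
\end{enumerate}

\subsection{The iterated cobracket in even weight}\label{sec:kappa}
Let $\CoLie_k(V)$ be the quotient of $V^{\otimes k}$ by shuffle products. Applying
\[a_1\otimes\dots\otimes a_{2k}\longmapsto
(a_1\wedge a_2)\otimes\dots\otimes(a_{2k-1}\wedge a_{2k})\]
to the symbol gives a map
$\kappa\colon\LL_{2k}(F)\to\CoLie_k(\Lambda^2F^\times_\QQ)$, the symbol of the
iterated truncated cobracket. It vanishes in depth $<k$, and after rescaling it
by a non-zero constant we have
\begin{equation}\label{eq:kappa}
\kappa\Li_{k;1,\dots,1}(a_1,\dots,a_k)=\{a_1\}\otimes\dots\otimes\{a_k\}\,,
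\qquad\{a\}=a\wedge(1-a)\,,\quad\{1\}=0\,;
\end{equation}
see \cite[Proposition~4.1]{MR} and \cite[\S2]{Ch}.

Let $B_2(F)$ be the quotient of $\QQ[F\smallsetminus\{0,1\}]$ by the five-term
elements
\[V(x_0,\dots,x_4)=\sum_{i=0}^4(-1)^i
\big(\mathrm{r}(x_0,\dots,\widehat{x_i},\dots,x_4)\big)\]
for distinct $x_i\in\mathbb{P}^1(F)$. By Suslin~\cite{Su}, the kernel of
$B_2(F)\to\Lambda^2F^\times_\QQ$, $a\mapsto\{a\}$, is
$K_3^{\mathrm{ind}}(F)_\QQ$, and it vanishes if $F$ is purely transcendental
over $\QQ$.

\section{The Grassmannian polylogarithm in arbitrary weight}
Let $K$ be the field of $\GL_m$-invariant rational functions of
$v_1,\dots,v_{2m}$ with rational coefficients. It is purely transcendental over
$\QQ$. Put $I_i=\{i,\dots,i+m-1\}$ and $\Delta_i=\Delta(I_i)$. Goncharov's
function has the symbol
\begin{equation}\label{eq:symbol}
\Sl(\GR_m)=2(-1)^m(m!)^2\Alt_{2m}\Delta_1\otimes\dots\otimes\Delta_m\,,
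\end{equation}
see \cite[Theorem~4.2]{Go3}. The main theorem of~\cite{CGR} is the identity of symbols
\begin{equation}\label{eq:cgr}
c_m\GR_m=-\Alt_{2m}I(0;0,\rho_1,\dots,\rho_{m-1};\rho_m)\,,\qquad
c_m=\frac{2m-1}{m!\,(m-1)!}\,.
\end{equation}
We use~\eqref{eq:cgr} to regard $\GR_m$ as an element of $\LL_m(K)$.

\begin{theorem}\label{thm:formula}
For even $m\ge4$ we have
\[c_m\GR_m=-\Alt_{2m}\QLi_m(0,\rho_1,\dots,\rho_m,\infty)\,,\]
and for odd $m\ge3$ we have
\[c_m\GR_m=2\Alt_{2m}\big[\QLi_m(\rho_1,\dots,\rho_m,\infty)
-\QLi_m(0,\rho_2,\dots,\rho_m,\infty)\big]\,.\]
\end{theorem}
The proof is in Section~\ref{sec:pf1}. Every polygon here has
$2\lfloor m/2\rfloor+2$ vertices, so (Q1) turns the right-hand sides into explicit
sums of depth $\le\lfloor m/2\rfloor$. For $m=4,5$ the polygons are the hexagons
that appear in~\cite{CGR}.

Let $\overline{K}$ be an algebraic closure of the field of complex rational
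functions of $v_1,\dots,v_{2m}$. A \emph{polylogarithm in $d$ variables} is an
element of $\LL_m(\overline K)$ that comes from a subfield of transcendence degree
at most $d$ over $\CC$. A multiple polylogarithm of depth $d$ is an example.

\begin{theorem}\label{thm:sharp}
For $m\ge2$, the element $\GR_m$ is not a sum of polylogarithms in
$\lfloor m/2\rfloor-1$ variables, even on the level of the mod-products symbol.
In particular its depth is exactly $\lfloor m/2\rfloor$.
\end{theorem}
The proof is in Section~\ref{sec:pf2}.

\section{The Grassmannian polylogarithm in even weight}
Let $m=2k\ge4$. Denote by $\NN(F)\subset\LL_{2k}(F)$ the span of the multiple
polylogarithms of depth $<k$ and of the elements
$\Li_{k;1,\dots,1}(a_1,\dots,a_k)$ in which some $a_i$ equals $1$. All these
generators are functions of at most $k-1$ variables, and $\kappa$ vanishes on them.

\begin{theorem}\label{thm:cob}
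For every $k\ge2$ there is a rational linear combination $f$ of functions
$\Li_{k;1,\dots,1}(r_1,\dots,r_k)$, where the $r_i$ are projected cross-ratios of
$v_1,\dots,v_{2m-1}$, such that
\[\GR_{m}-\Alt_{2m}f\in\NN(K)\,.\]
Thus $\GR_{2k}$ minus a coboundary is a sum of polylogarithms in $k-1$ variables.
\end{theorem}

The proof has two parts. The first finds a coboundary with the same iterated
cobracket as $\GR_m$. For $k=2$ such a coboundary is due to Goncharov~\cite{Go2}.

\begin{proposition}\label{prop:cob}
For $k\ge2$, the tensor
\[\Pi=\Alt_{2m}(\Delta_1\wedge\Delta_2)\otimes\dots\otimes(\Delta_{m-1}\wedge\Delta_m)\]
is a rational linear combination of tensors
$\Alt_{2m}\{r_1\}\otimes\dots\otimes\{r_k\}$, where the $r_i$ are projected
cross-ratios of $v_1,\dots,v_{2m-1}$.
\end{proposition}

The second part shows that the iterated cobracket is the only obstruction.

\begin{proposition}\label{prop:five}
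For $k\ge2$, the function $\Li_{k;1,\dots,1}$ satisfies the five-term relation in
each argument modulo $\NN(F)$. Hence it induces a map
$\CoLie_k(B_2(F))\to\LL_{2k}(F)/\NN(F)$.
\end{proposition}

For $k=2$ this is a theorem of Gangl~\cite{Ga}, and for $k=3$ it follows from the
work of Matveiakin and Rudenko~\cite{MR} and Charlton~\cite{Ch}. In these two
cases it is known even modulo depth $<k$. The propositions are proved in
Sections~\ref{sec:pf3} and~\ref{sec:pf4}.

\begin{proof}[Proof of Theorem~\ref{thm:cob}]
By~\eqref{eq:symbol}, $\kappa(\GR_m)$ is a rational multiple of the class of $\Pi$.
Proposition~\ref{prop:cob} and~\eqref{eq:kappa} therefore give an $f$ of the
stated form with $\kappa(\GR_m-\Alt_{2m}f)=0$. By Theorem~\ref{thm:formula} and
(Q1), the class of $\GR_m-\Alt_{2m}f$ lies in the image of the first map in
\[\CoLie_k(B_2(K))\longrightarrow\LL_{2k}(K)/\NN(K)
\overset{\kappa}{\longrightarrow}\CoLie_k(\Lambda^2K^\times_\QQ)\,.\]
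The composition is injective by~\eqref{eq:kappa} and Suslin's theorem. So this
class is zero.
\end{proof}

\begin{corollary}\label{cor:borel}
For every $k\ge2$, a non-zero multiple of the Borel class in
$H^{4k-1}_{\mathrm{cts}}(\GL_{2k}(\CC),\RR)$ is represented by a measurable cocycle
that is a finite sum of single-valued polylogarithms in $k-1$ variables, evaluated
at rational functions. For $k=2$ and $k=3$ these can be taken of depth at most $k-1$.
\end{corollary}
\begin{proof}
Apply the Hodge realization and the real period to Theorem~\ref{thm:cob} at
$v_i=g_iv$, for a fixed $v\ne0$ and almost all $g_i\in\GL_m(\CC)$. The real period
of $\GR_m$ represents a non-zero multiple of the Borel class \cite[\S1.2]{KRS},
and a coboundary does not change the class. For $k=2,3$ all elements of $\NN(K)$
have depth $<k$. This is classical for $k=2$, and for $k=3$ it is the Nielsen
formula proved in~\cite{Ch}.
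\end{proof}

\section{Proof of Theorem~\ref{thm:formula}}\label{sec:pf1}
Write $f\approx g$ if $\Alt_{2m}f=\Alt_{2m}g$. As in~\cite{CGR}, we discard the
terms that are fixed by a transposition. For correlators of weight $m$ with
entries among $0,\rho_1,\dots,\rho_m$ we have the following rules.
\begin{enumerate}
\item[(a)] A correlator is $\approx0$ if it omits some $\rho_j$ with $1<j<m$, or if
it omits both $\rho_1$ and $\rho_m$. Indeed, the transposition $(j-1,j)$ changes
only $\rho_j$, and $(1,2m-2)$ changes only $\rho_1$ and $\rho_m$.
\item[(b)] Replacing each $\rho_j$ by $\rho_{m+1-j}$ and reading the entries
backwards gives an equivalent correlator. This follows from~\eqref{eq:reflect},
since the reversal of $1,\dots,2m-2$ has sign $(-1)^{m-1}$.
\item[(c)] If $\rho_1$ does not occur, replacing each $\rho_j$ by $\rho_{m+2-j}$ and
reading backwards changes the sign, up to $\approx$. Here we use the reversal of
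$2,\dots,2m-2$, which has sign $(-1)^m$.
\end{enumerate}
Moreover, the transposition $(2m-1,2m)$ inverts all the $\rho_j$. So projective
invariance gives
\begin{enumerate}
\item[(d)] a quadrangular polylogarithm whose arguments are all among the $\rho_j$
is $\approx0$, and for odd $m$ we have
$\QLi_m(\rho_1,\dots,\rho_m,0)\approx-\QLi_m(\rho_1,\dots,\rho_m,\infty)$.
\end{enumerate}

Put $C=\Cor(0,\rho_1,\dots,\rho_m)$. By (b) and (c),
\begin{equation}\label{eq:twozeros}
\Cor(0,0,\rho_1,\dots,\rho_{m-1})\approx\Cor(0,0,\rho_2,\dots,\rho_m)\approx0\,.
\end{equation}
Hence \eqref{eq:IvsCor} and \eqref{eq:cgr} give $c_m\GR_m=-\Alt_{2m}C$.

Let $X_j$ be the correlator of the sequence $(\rho_1,\dots,\rho_m)$ with $\rho_j$
doubled. For $j\ge2$ let $Y_j$ be that of $(0,\rho_2,\dots,\rho_m)$ with $\rho_j$
doubled. For $2\le i\le j$ let $Z_{ij}$ be that of $(\rho_2,\dots,\rho_m)$ with
one more copy of $\rho_i$ and one more copy of $\rho_j$, each next to the original.
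We write $X_\ev,Y_\ev,Z_\ev$ for the sums in which all subscripts are even, and
$X_\od,Y_\od,Z_\od$ for those in which all are odd.

\smallskip
\textbf{Case of even $m$.}
Rule (b) gives $X_\ev\approx X_\od$. The involution $j\mapsto m+2-j$ preserves
parity, so (c) gives $Y_\od\approx Z_\ev\approx Z_\od\approx0$.
Expanding~\eqref{eq:qli} and using (a), we find
\begin{align*}
\QLi_m(0,\rho_1,\dots,\rho_m,\infty)&\approx C+Y_\od-X_\od\,,\\
\QLi_m(\rho_1,\dots,\rho_m)&\approx X_\ev-Z_\ev+Z_\od\,.
\end{align*}
In the second line the three terms come from the words that contain both $\rho_1$
and $\rho_m$, those that omit $\rho_1$, and, via (b), those that omit $\rho_m$.
This line is $\approx0$ by (d). So $X_\od\approx X_\ev\approx0$, and the first
line is $\approx C$, as required.

\smallskip
\textbf{Case of odd $m$.}
Put $Q_1=\QLi_m(\rho_1,\dots,\rho_m,\infty)$ and
$Q_2=\QLi_m(0,\rho_2,\dots,\rho_m,\infty)$. By (a), $Q_2\approx Y_\ev-Z_\ev$.
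For $m\ge5$, rules (d), (a) and (c) give
\[0\approx\QLi_m(\rho_2,\dots,\rho_m)\approx Z_\od\approx-Z_\ev\,.\]
For $m=3$ we have $Z_\ev=\Cor(\rho_2,\rho_2,\rho_2,\rho_3)=0$. In both cases
$Q_2\approx Y_\ev$.

Now expand $\QLi_m(\rho_1,\dots,\rho_m,0)$ using (a). The words without $0$ give
$Q_1$. Among the other words, the one containing $\rho_1$ and $\rho_m$ gives $C$.
Those omitting $\rho_1$ give $-Y_\ev$, by~\eqref{eq:twozeros}. Those omitting
$\rho_m$ give $-Y_\ev$ as well, by (b) and~\eqref{eq:twozeros}. So (d) yields
$-Q_1\approx Q_1+C-2Q_2$, that is, $-C\approx2(Q_1-Q_2)$. \qed

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:pf2}
Put $k=\lfloor m/2\rfloor$.

\begin{lemma}\label{lem:point}
There is a tuple $(v_1,\dots,v_{2m})$ at which $\Delta_2,\Delta_4,\dots,\Delta_{2k}$
vanish and have independent differentials, and at which no other maximal minor
vanishes.
\end{lemma}
\begin{proof}
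Choose $v_1,v_2,\dots$ in turn. If $l=m+2j-1$ with $1\le j\le k$, take $v_l$ generic
in the span $H$ of the vectors indexed by $I_{2j}\smallsetminus\{l\}$. Otherwise
take $v_l$ generic. We show by induction on $l$ that the only dependent subsets of
$\{1,\dots,l\}$ of size $\le m$ are sets $I_{2j}$.

Let $J\ni l$ be such a subset. Then $J\smallsetminus\{l\}$ is independent, so
$l=m+2j-1$ for some $j$, and $J\smallsetminus\{l\}$ spans $H$. If there were an
$i\in J\smallsetminus I_{2j}$, then $\{i\}\cup I_{2j}\smallsetminus\{l\}$ would be a
dependent set with largest element $m+2j-2$. No $I_{2j'}$ has this largest element.
Hence $J=I_{2j}$.

Finally, $d\Delta_{2j}$ is non-zero along $v_{m+2j-1}$, a vector on which
$\Delta_2,\dots,\Delta_{2j-2}$ do not depend.
\end{proof}

The minors are distinct irreducible polynomials. So there are linear forms
$\ell_i\colon\overline K{}^\times_\QQ\to\QQ$ that equal $1$ on $\Delta_i$ and $0$
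on all other minors. Define a map to $\Omega^k_{\overline K/\CC}$ by
\[\omega(a_1\otimes\dots\otimes a_m)=\prod_{i\text{ odd}}\ell_i(a_i)\cdot
d\log a_2\wedge d\log a_4\wedge\dots\wedge d\log a_{2k}\,.\]
Then $\omega\circ\Sl^{\shuffle}$ vanishes on every polylogarithm in $k-1$ variables.
We show that it does not vanish on $\GR_m$.

Take the iterated residue of $\omega(\Sl^{\shuffle}\GR_m)$ along
$\Delta_2=\dots=\Delta_{2k}=0$ at the point of Lemma~\ref{lem:point}. Only words
that begin with $\Delta_1$ and are permutations of $\Delta_1,\dots,\Delta_m$ can
contribute. In each word of~\eqref{eq:symbol}, consecutive minors share $m-1$
indices. So only two of these words are permutations of $\Delta_1,\dots,\Delta_m$:
the word $w=\Delta_1\otimes\dots\otimes\Delta_m$, with coefficient
$c=2(-1)^m(m!)^2$, and its reverse, with coefficient $(-1)^{m-1}c$. Together they
contribute $2c\,D_m(w)$ to $\Sl^{\shuffle}\GR_m$. The only term of $D_m(w)$ that
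begins with $\Delta_1$ is $w$ itself. So the residue is $\pm2c\ne0$. \qed

\section{Proof of Proposition~\ref{prop:cob}}\label{sec:pf3}
We translate the alternation into an exterior algebra. The $k$ cross-ratios have
$4k=2m$ arguments in all. We will free one vector by letting $r_1$ and $r_2$
share an argument.

\smallskip
\textbf{The exterior algebra.}
Let $E$ be the vector space with basis $\one,\nul,+,-$. These record the position
of an index relative to a pair of sets: in both, in neither, only in the first,
only in the second. A sequence of subsets $J_1,\dots,J_{2k}$ of $\{1,\dots,2m\}$,
grouped in pairs, thus assigns to each index $i$ a basis vector
$\pi_i\in E^{\otimes k}$, and conversely. Define a linear map $\varphi$ on
$\Lambda^{2m}(E^{\otimes k})$ by
\[\varphi(\pi_1\cdots\pi_{2m})=\Alt_{2m}\bigotimes_{j=1}^k
\Delta(J_{2j-1})\wedge\Delta(J_{2j})\]
if all the $J_i$ have $m$ elements, and by $0$ otherwise. We write exterior
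products by juxtaposition. For $s\in E$ put
\begin{align*}
\alpha_j(s)&=\one^{\otimes(j-1)}\otimes s\otimes\nul^{\otimes(k-j)}\,,&
\psi_j&=\one^{\otimes j}\otimes\nul^{\otimes(k-j)}\,,\\
\beta_j(s)&=\nul^{\otimes(j-1)}\otimes s\otimes\one^{\otimes(k-j)}\,,&
\psi'_j&=\nul^{\otimes j}\otimes\one^{\otimes(k-j)}\,.
\end{align*}
Note that $\psi'_k=\psi_0$. Let $\Gamma=\psi_1\cdots\psi_k\psi'_1\cdots\psi'_k$.
For the sequence $I_1,\dots,I_m$, the indices $2j-1$, $2j$, $m+2j-1$, $m+2j$ receive
the vectors $\alpha_j(+)$, $\psi_j$, $\beta_j(-)$, $\psi'_j$. Exchanging $+$ and $-$
in the $j$-th tensor factor changes the sign of $\varphi$. Hence
\begin{equation}\label{eq:target}
\varphi(P)=\pm2^k\,\Pi\,,\qquad\text{where}\quad
P=\Gamma\prod_{j=1}^k\big(\alpha_j(+)\beta_j(-)+\beta_j(+)\alpha_j(-)\big)\,.
\end{equation}

Consider tensors $\eta_1\otimes\dots\otimes\eta_k$ in
$(E^{\otimes(2m-1)})^{\otimes k}=(E^{\otimes k})^{\otimes(2m-1)}$ of the following
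kind: each $\eta_j$ is the alternation of $+\otimes-\otimes\one\otimes\nul$ in some
four positions $a,b,c,d$, and has $\one$ or $\nul$ in every other position. Call
the linear combinations of their images in $\Lambda^{2m-1}(E^{\otimes k})$
\emph{good}, and let $\mathcal G$ be the space of products of $\psi_0$ with good
elements.

Let $S$ be the set of those other positions where $\eta_j$ has $\one$. If
$|S|\neq m-2$, then $\varphi$ gives zero. Otherwise $\eta_j$ contributes the
alternation over $a,b,c,d$ of $\Delta(S,a,c)\wedge\Delta(S,b,c)$. By the Pl\"ucker
relation this is a multiple of $\{r\}$, where $r$ is the cross-ratio of
$v_a,v_b,v_c,v_d$ projected from $S$. The factor $\psi_0$ is an index that occurs
in no minor. So by~\eqref{eq:target} it suffices to prove that $P\in\mathcal G$.

We extend scalars to rational functions in indeterminates $t_1,\dots,t_k,\epsilon$.
If a polynomial in some of these lies in the extended space $\mathcal G$, then so
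do its coefficients.

\smallskip
\textbf{The factors $3,\dots,k$.}
Given a linear map $\chi_j\colon E\to E^{\otimes k}$, write
$e_j=\chi_j(+)\chi_j(-)$ and $g_j=\chi_j(\one)\chi_j(\nul)$.
For $j\ge3$ take $\chi_j=\alpha_j+t_j\beta_j$, so that
\[g_j=(\psi_j+t_j\psi'_{j-1})(\psi_{j-1}+t_j\psi'_j)\,.\]
Put $W=\psi_0\,g_3\cdots g_k$, and let $\equiv$ denote congruence modulo the ideal
generated by the linear factors of $W$. Congruent elements have the same product
with $W$. We have $\psi'_k\equiv0$, and for $j\ge3$ we have
$\psi_{j-1}\equiv-t_j\psi'_j$ and $\psi'_{j-1}\equiv-t_j^{-1}\psi_j$. This
triangular system shows that
\begin{equation}\label{eq:W}
W\psi_k\psi'_1\psi_1=\pm t_3\cdots t_k\,\Gamma\,,\qquad
\psi_2\equiv\lambda\psi_k\,,\qquad\psi'_2\equiv\nu\psi_k\,,
\end{equation}
with $\lambda,\nu\in\QQ(t_3,\dots,t_k)$. Here $\nu=0$ if $k$ is even, and
$\lambda=0$ if $k$ is odd.

\smallskip
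\textbf{The first two factors.}
If $k$ is odd, set $\epsilon=0$ from now on. Put $\mu=\lambda+\epsilon$, so that
$\mu\nu=\epsilon\nu=0$. Define
\begin{gather*}
\beta(s,s')=s\otimes s'\otimes\one^{\otimes(k-2)}\,,\qquad
\gamma(s,s')=s\otimes s'\otimes\nul^{\otimes(k-2)}+\epsilon\beta(s,s')\,,\\
\chi_1(s)=\beta(s,\one)+t_1\gamma(s,\nul)\,,\qquad
\chi_2(s)=\beta(\nul,s)+t_2\gamma(\one,s)\,,\\
x=\beta(\one,\one)=\psi_k\,,\qquad y=\beta(\nul,\one)=\psi'_1\,,\qquad
z=\beta(\one,\nul)\,,\qquad u=\gamma(\one,\nul)\,.
\end{gather*}
By~\eqref{eq:W} we have $\beta(\nul,\nul)\equiv\nu x$ and
\begin{equation}\label{eq:chi}
\chi_1(\one)=x+t_1u\,,\quad\chi_1(\nul)\equiv y\,,\quad
\chi_2(\one)\equiv y+t_2\mu x\,,\quad\chi_2(\nul)\equiv\nu x+t_2u\,.
\end{equation}
For $j=1,2$ introduce the cofactors
\[\widehat\chi_j(\one)=e_j\chi_j(\nul)\,,\quad\widehat\chi_j(\nul)=-e_j\chi_j(\one)\,,\quad
\widehat\chi_j(+)=\chi_j(-)g_j\,,\quad\widehat\chi_j(-)=-\chi_j(+)g_j\,,\]
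and put
\[\Theta=\sum_{s,s'\in\{\one,\nul,+,-\}}\beta(s,s')\,\widehat\chi_1(s)\,\widehat\chi_2(s')\,.\]
The element $\Theta\prod_{j\ge3}e_jg_j$ has degree $7+4(k-2)=2m-1$, and it is good.
Indeed, for $j\ge3$ the $j$-th tensor factor is alternated over the four positions
of $e_jg_j$. For $j=1,2$ it is alternated over the position of $\beta$ and the
three positions of $\widehat\chi_j$. Only $\one$ and $\nul$ occur elsewhere. Thus
\begin{equation}\label{eq:good}
W\,e_3\cdots e_k\,\Theta\in\mathcal G\,.
\end{equation}

We now compute $\Theta$ using~\eqref{eq:chi}. Put $\delta=t_2-\nu t_1$, and note
that $\delta\mu=t_2\mu$. For a linear map $\xi\colon E\to E^{\otimes k}$ write
$e_j[\xi]=\xi(+)\chi_j(-)+\chi_j(+)\xi(-)$. There are four groups of terms.
\begin{itemize}
\item The terms with $s,s'\in\{\one,\nul\}$ give $e_1e_2$ times
\[t_2\,xyu-t_2\mu\,zyx-\delta\,yxu+\nu t_1\,xuy=\delta\,(2xyu+\mu\,xyz)\,.\]
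\item We have $g_1\chi_2(\nul)\equiv\delta\,xyu$ and
$-g_1\chi_2(\one)\equiv\delta\mu t_1\,xyu$. So the terms with $s=\pm$ and
$s'\in\{\one,\nul\}$ give
$\delta\,xyu\;e_1[\beta(\cdot,\one)+\mu t_1\beta(\cdot,\nul)]\;e_2$.
\item We have $\chi_1(\one)g_2\equiv\delta\,xyu$ and
$-\chi_1(\nul)g_2\equiv\delta\mu t_2\,xyu$. So the terms with $s\in\{\one,\nul\}$
and $s'=\pm$ give
$\delta\,xyu\;e_1\;e_2[\beta(\nul,\cdot)+\mu t_2\beta(\one,\cdot)]$.
\item The terms with $s=\pm$ and $s'=\pm$ contain $g_1g_2$. This is congruent to a
product of four vectors in the span of $x,y,u$, hence to $0$.
\end{itemize}
Regard $\Omega=xyu\,e_1e_2$ as a polynomial expression in $\beta$ and $\gamma$.
The four contributions add up to
\[\Theta\equiv\delta\,\frac{d}{dh}\Big|_{h=0}\Omega(\beta+h\beta,\;\gamma+h\mu\beta)\,.\]

Let $\Omega_\epsilon$ be the coefficient of $t_1t_2$ in $\Omega$. It has degree $4$
in $\beta$. Divide~\eqref{eq:good} by $\delta$ and take the coefficient of
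$t_1t_2$. If $k$ is odd, then $\mu=0$, and we obtain
$4We_3\cdots e_k\,\Omega_0\in\mathcal G$. If $k$ is even, we obtain
\[\Big(4+(\lambda+\epsilon)\frac{\partial}{\partial\epsilon}\Big)
We_3\cdots e_k\,\Omega_\epsilon\in\mathcal G\,.\]
This operator multiplies the leading coefficient of a polynomial of degree $i$ in
$\epsilon$ by $4+i$. So it is injective on polynomials with coefficients in the
quotient by $\mathcal G$. In both cases, therefore,
$We_3\cdots e_k\,\Omega_0\in\mathcal G$.

At $\epsilon=0$ we have $xyu=\psi_k\psi'_1\psi_1$ and $\chi_j=\beta_j+t_j\alpha_j$
for $j=1,2$. Use~\eqref{eq:W}, divide by $t_3\cdots t_k$, and then take the
coefficient of $t_3\cdots t_k$. The result is $\pm P$, so $P\in\mathcal G$. \qed

\section{Proof of Proposition~\ref{prop:five}}\label{sec:pf4}
As in \cite{GR}, \cite{MR} and \cite{Ch}, we degenerate the equation (Q2). We use
three polygons, chosen so that the surviving quadrangulations can be listed for
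every $k$.

Write $[a_1,\dots,a_k]$ for the class of $\Li_{k;1,\dots,1}(a_1,\dots,a_k)$ modulo
$\NN$, and extend this notation linearly to formal sums of words. Specialization
preserves $\NN$, so it is enough to prove identities for independent variables.
A standard consequence of (Q3) is
\begin{equation}\label{eq:antipode}
[U,a,U']=(-1)^{|U'|}[U\shuffle\widetilde{U'},a]=(-1)^{|U|}[a,\widetilde U\shuffle U']\,,
\end{equation}
where $U,U'$ are words and the tilde denotes reversal. In particular, if the cells
of a quadrangulation form a chain, then its contribution to (Q1) is, up to sign,
the word of its letters read along the chain.

We allow repeated labels $x_i$. To do so, choose a coordinate in which all labels
are finite, replace $x_i$ by $x_i+h^{i+1}$, and specialize to $h=0$. The letter of
a cell with a repeated label tends to $0$, $1$ or $\infty$, and every word
containing it disappears. So the relation given by (Q1) and (Q2) holds for
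arbitrary labels, provided that we keep only the \emph{admissible}
quadrangulations, those in which every cell has four distinct labels. A polygon
with two equal adjacent labels has none.

Throughout, $z_i$ denotes a sequence that alternates between $0$ and $\infty$.
Call the sides $z_{i-1}z_i$ \emph{marks}. A further vertex labelled $\infty$ also
counts as a mark. An admissible cell contains at most one mark. Hence a
$(2k+2)$-gon with more than $k$ marks contributes nothing. If it has exactly $k$
marks, then cells and marks correspond bijectively. For example, the \emph{ladder}
\[(z_0,\dots,z_k,w_k,\dots,w_0)\]
has exactly one admissible quadrangulation, with cells
$(z_{i-1},z_i,w_i,w_{i-1})$.

Put $\sigma(a)=1-a$ and $\tau(a)=a/(a-1)$. For a word $A$ of length $k-2$, let
$\iota A$ be $(-1)^k$ times the word of inverses. Let $\theta A$ be $(-1)^k$ times
the word obtained by applying $\sigma,\tau,\sigma,\dots$ to the letters, starting
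from the right. Then $\iota^2=(\theta\iota)^3=1$.

\begin{lemma}\label{lem:ladder}
We have $[A,s,p]=[\iota A,s^{-1},p^{-1}]=[\theta A,\tau s,\sigma p]$.
\end{lemma}
\begin{proof}
Setting $x_{2k+2}=x_0$ in (Q2) leaves two terms. They show that the contribution of
a polygon only changes sign under rotation by one step. This rotation exchanges
even and odd vertices, so it inverts all letters. The letters of a ladder are
independent variables, and we get the first identity up to sign.

From now on we may choose which class of vertices to call even, at the cost of a
sign. If $z_k=\infty$ is even, the last two letters of the ladder are
\begin{equation}\label{eq:letters}
1-\frac{w_{k-2}}{w_{k-1}}\qquad\text{and}\qquad\frac{w_{k-1}}{w_{k-1}-w_k}\,,
\end{equation}
and the earlier letters alternate between these two forms. Exchanging $0$ and
$\infty$ amounts to inverting all $w_i$. This applies $\dots,\tau,\sigma$ to the
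letters.

Apply (Q2) to $(z_{-1},z_0,\dots,z_k,w_k,\dots,w_0)$. Deleting an inner $z_i$
creates equal neighbours, and deleting a $w_i$ leaves $k+1$ marks. The two
remaining terms are the ladder and the ladder with $0$ and $\infty$ exchanged.
This gives the second identity up to sign. Both signs are determined by applying
$\kappa$, since $\{a^{-1}\}=\{\sigma a\}=\{\tau a\}=-\{a\}$.
\end{proof}

\begin{lemma}\label{lem:swap}
We have $[A,s,p]+[A,s,\sigma p]=[A,p,s]+[A,p,\tau s]$.
\end{lemma}
\begin{proof}
Apply (Q2) to the polygon
\[(z_0,\dots,z_k,\,y,\,\infty,\,y',\,w_{k-2},\dots,w_0)\,,\qquad z_k=\infty\,.\]
It has $k+1$ marks. Only three deletions lower this number without creating equal
neighbours: those of the isolated $\infty$, of $z_k$, and of $z_0$. In each of them
we call $w=w_{k-2}$ odd. Let $A$ consist of the letters of the cells
$(z_{i-1},z_i,w_i,w_{i-1})$ with $i\le k-2$, and put
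\[s=1-\frac wy\,,\qquad p=\frac{y'-w}{y-w}\,,\qquad s'=1-\frac w{y'}\,,\qquad
q=\frac{y'}y\,.\]
Deleting the isolated $\infty$ gives a ladder. By~\eqref{eq:letters} it contributes
$\pm[A,s',\tau q]$.

In the other two polygons the isolated $\infty$ lies in a single cell
$(y,\infty,y',v)$. The vertex $v$ cannot be $w_j$ with $j<k-2$, since this would
cut off a region without marks. If $z_k$ is deleted, $v$ cannot be $z_j$ with
$j<k-1$, since this would cut off a region with only three labels. So $v=z_{k-1}$
or $v=w$. The rest of the polygon is a ladder in both cases, and we get
$\pm[A,s',q]\pm[A,s,p]$.

If $z_0$ is deleted, every $z_j$ of the parity required for $v$ equals $\infty$.
So $v=w$, and we get $\pm[\theta A,\tau s,p]=\pm[A,s,\sigma p]$ by
Lemma~\ref{lem:ladder}.

We have obtained a relation with four terms. The elements
$\{s\},\{p\},\{s'\},\{q\}$ are, up to sign, four of the five terms of
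$V(0,\infty,y,y',w)$, so they are linearly independent. Hence so are
$\kappa[A,s,p]$ and $\kappa[A,s',q]$. The relation must therefore read
\begin{equation}\label{eq:four}
[A,s,p]+[A,s,\sigma p]=\varepsilon\big([A,s',q]+[A,s',\tau q]\big)\,,\qquad
\varepsilon=\pm1\,.
\end{equation}

Put $t=(t_1,t_2,t_3,t_4)=(-w,\,y,\,y'-y,\,w-y')$. The $t_i$ sum to zero, and
\[s=\frac{t_1+t_2}{t_2}\,,\qquad p=\frac{t_4}{t_3+t_4}\,,\qquad
\frac1{s'}=\frac{t_1+t_4}{t_4}\,,\qquad\frac1q=\frac{t_2}{t_3+t_2}\,.\]
Denote the left-hand side of~\eqref{eq:four} by $G(A;t)$. Its definition,
equation~\eqref{eq:four} and Lemma~\ref{lem:ladder} give three symmetries:
\[G(A;t)=G(A;(34)t)=\varepsilon\,G(\iota A;(24)t)=G(\theta A;(12)t)\,.\]
The cube of the composite of the first two gives
$G(A;t)=\varepsilon G(\iota A;t)$. So $G$ is invariant under $(24)$, and
$G(A;t)=\varepsilon G(\theta\iota A;(12)t)$. The cube of this last symmetry gives
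$G(A;t)=\varepsilon G(A;(12)t)$.

Thus $\mathfrak S_4$ acts on $G$ by a character. Since $(12)$ and $(34)$ are
conjugate, either $G=0$ or $\varepsilon=1$. In both cases
\[G(A;t)=G(\iota A;(13)(24)t)=[\iota A,p^{-1},s^{-1}]+[\iota A,p^{-1},1-s^{-1}]\,.\]
By Lemma~\ref{lem:ladder} the right-hand side is $[A,p,s]+[A,p,\tau s]$.
\end{proof}

\begin{lemma}\label{lem:six}
Applying $\sigma$ or $\tau$ to any one letter of $[a_1,\dots,a_k]$ changes its sign.
\end{lemma}
\begin{proof}
Let $T=(1+\sigma)+(1+\tau)$, acting on formal sums of letters.
Lemma~\ref{lem:swap}, used once as stated and once with $s$ and $p$ exchanged, gives
\begin{equation}\label{eq:T}
[A,s,Tp]=[A,p,Ts]\,.
\end{equation}
We now argue as in the Dynkin--Specht--Wever lemma. Put
$A_i=(a_1,\dots,a_{i-1})\shuffle(a_k,\dots,a_{i+2})$. By~\eqref{eq:antipode},
\[[a_1,\dots,Ta_i,\dots,a_k]=(-1)^{k-i}
\big([A_{i-1},a_{i-1},Ta_i]+[A_i,a_{i+1},Ta_i]\big)\,,\]
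where the first term is absent for $i=1$ and the second for $i=k$. By~\eqref{eq:T}
the sum over $i$ telescopes to zero.

The group $\langle\sigma,\tau\rangle^k\cong\mathfrak S_3^k$ acts by automorphisms
of $\QQ(a_1,\dots,a_k)$, and hence on the finite-dimensional span of the orbit of
$[a_1,\dots,a_k]$. Choose an invariant positive definite form on this span. The
$2k$ operators $1+\sigma_i$ and $1+\tau_i$ are positive semidefinite, and we have
just seen that their sum annihilates $[a_1,\dots,a_k]$. So each of them does.
\end{proof}

We can now prove the five-term relation. By Lemma~\ref{lem:six}, a letter
$\mathrm{r}(a,b,c,d)$ is alternating in its four points; we write it as
$\langle a,b,c,d\rangle$. In (Q1) the sign and the inversion attached to an odd cell
now cancel. So every cell simply contributes $\langle x_{i_0},\dots,x_{i_3}\rangle$.
Apply (Q2) to
\[(z_0,\dots,z_k,w_{k+1},\dots,w_0)\,,\qquad z_0=0\,.\]
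Put $u_i=\langle0,\infty,w_{i-1},w_i\rangle$. We have
$\langle z_{i-1},z_i,w',w\rangle=(-1)^i\langle0,\infty,w,w'\rangle$, and we divide
all terms by $\prod_{i=1}^k(-1)^i$.

Deleting $w_j$ gives a ladder. For $1\le j\le k$ it contributes
\[(-1)^j[u_1,\dots,u_{j-1},\langle0,\infty,w_{j-1},w_{j+1}\rangle,u_{j+2},\dots,u_{k+1}]\,.\]
For $j=0$ it contributes $[u_2,\dots,u_{k+1}]$, and for $j=k+1$ it contributes
$(-1)^{k+1}[u_1,\dots,u_k]$.

Deleting $z_k$ or $z_0$ leaves $k-1$ marks, so exactly one cell has no mark. With
the sign in (Q2) and the signs of the marked cells included, these two deletions
carry the signs $+$ and $-$. The unmarked cell contains at most one $z_i$, because
a diagonal between two of them would cut off a region with two labels. If it
contains none, it consists of four consecutive $w_i$, and these terms cancel
between the two deletions. Otherwise it is the $j$-th cell of a chain. It is then
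$(z_{j-1},w_{j+1},w_j,w_{j-1})$ in the first case and $(z_j,w_{j+1},w_j,w_{j-1})$
in the second. Together these give
\[(-1)^{j-1}[u_1,\dots,u_{j-1},\,
\langle\infty,w_{j-1},w_j,w_{j+1}\rangle-\langle0,w_{j-1},w_j,w_{j+1}\rangle,\,
u_{j+2},\dots,u_{k+1}]\,.\]
The sum of all contributions can be written as
\begin{equation}\label{eq:fivesum}
\sum_{j=1}^k(-1)^{j-1}[u_1,\dots,u_{j-1},\,V(0,\infty,w_{j-1},w_j,w_{j+1}),\,
u_{j+2},\dots,u_{k+1}]=0\,,
\end{equation}
because the summands $u_j+u_{j+1}$ of the five-term elements telescope to the two
terms with $j=0$ and $j=k+1$.

Set $(w_{k-1},w_k,w_{k+1})=(x,1,y)$ and
$R(x,y)=[u_1,\dots,u_{k-1},V(0,\infty,x,1,y)]$. Here $u_1,\dots,u_{k-1},x,y$ are
independent variables. The terms of~\eqref{eq:fivesum} with $j<k$ depend on $y$
only through $u_{k+1}$, so they change sign under $y\mapsto y^{-1}$. Hence
$R(x,y^{-1})=-R(x,y)$.

Since $V$ is alternating, $R(x,y)=-R(y,x)$. It follows that also
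$R(x^{-1},y)=-R(x,y)$, and so $R(x^{-1},y^{-1})=R(x,y)$. On the other hand,
inversion is a projective map that fixes $1$ and exchanges $0$ and $\infty$, so
$R(x^{-1},y^{-1})=-R(x,y)$. Therefore $R=0$. This is the five-term relation in the
last argument, and~\eqref{eq:antipode} gives it in all the others. \qed

\begin{thebibliography}{KRS}
\bibitem[Bl]{Bl} S.~Bloch, \emph{Higher regulators, algebraic $K$-theory, and zeta
functions of elliptic curves}, CRM Monograph Series 11, Amer. Math. Soc., 2000.
\bibitem[Bo]{Bo} A.~Borel, \emph{Cohomologie de $\mathrm{SL}_n$ et valeurs de
fonctions z\^eta aux points entiers}, Ann. Scuola Norm. Sup. Pisa 4 (1977), 613--636.
\bibitem[Ch]{Ch} S.~Charlton, \emph{Symmetries of weight 6 multiple polylogarithms
and Goncharov's Depth Conjecture}, arXiv:2405.13853.
\bibitem[CGR]{CGR} S.~Charlton, H.~Gangl, D.~Radchenko, \emph{Explicit formulas for
Grassmannian polylogarithms}, arXiv:1909.13869. See also \emph{Aomoto and
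Grassmannian polylogarithms via iterated integrals}, J. Eur. Math. Soc. (2025),
doi:10.4171/JEMS/1701.
\bibitem[Ga]{Ga} H.~Gangl, \emph{Multiple polylogarithms in weight 4},
arXiv:1609.05557.
\bibitem[Go1]{Go1} A.~B.~Goncharov, \emph{Geometry of configurations,
polylogarithms, and motivic cohomology}, Adv. Math. 114 (1995), 197--318.
\bibitem[Go2]{Go2} A.~B.~Goncharov, \emph{Geometry of the trilogarithm and the
motivic Lie algebra of a field}, arXiv:math/0011168.
\bibitem[Go3]{Go3} A.~B.~Goncharov, \emph{A simple construction of Grassmannian
polylogarithms}, arXiv:0908.2238.
\bibitem[GR]{GR} A.~B.~Goncharov, D.~Rudenko, \emph{Motivic correlators, cluster
varieties and Zagier's conjecture on $\zeta_F(4)$}, arXiv:1803.08585.
\bibitem[KRS]{KRS} A.~Kupers, D.~Rudenko, I.~Sierra, \emph{Mixed Tate motives over
number fields}, arXiv:2608.26392.
\bibitem[MR]{MR} A.~Matveiakin, D.~Rudenko, \emph{Cluster polylogarithms I:
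quadrangular polylogarithms}, arXiv:2208.01564.
\bibitem[Ru]{Ru} D.~Rudenko, \emph{On the Goncharov depth conjecture and a formula
for volumes of orthoschemes}, arXiv:2012.05599.
\bibitem[Su]{Su} A.~A.~Suslin, \emph{$K_3$ of a field, and the Bloch group}, Trudy
Mat. Inst. Steklov. 183 (1990), 180--199.
\bibitem[Za]{Za} D.~Zagier, \emph{Polylogarithms, Dedekind zeta functions and the
algebraic $K$-theory of fields}, in: Arithmetic algebraic geometry (Texel, 1989),
Progr. Math. 89, Birkh\"auser, 1991, 391--430.
\end{thebibliography}

\end{document}
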